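\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\bm{x}}
\newcommand{\bb}{\bm{b}}
\newcommand{\uu}{\bm{u}}
\newcommand{\m}{\bm{m}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ini}{in}

\title[Universal Hall--Littlewood functions of arbitrary flag type]
{Generating functions for universal factorial Hall--Littlewood functions
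of arbitrary flag type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a generating function for the universal factorial Hall--Littlewood
$P$-functions in Macdonald's normalization, which are Gysin images from partial
flag bundles in complex cobordism. It applies to every partition, and its
coefficients are polynomials in $t$. For full flags it replaces the generating
function of Nakagawa and Naruse, which we show to be incorrect unless the
$t$-series of the formal group law is linear. Our formula produces the
$P$-function multiplied by a product of $t$-factorials, and we prove that no
formula built from one-row functions can have a smaller factor. A second
generating function has no such factor and holds over every commutative ring.
As applications, we find a basis of the ring of series with the
$e$-cancellation property, and we determine the formal group laws for which the
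$P$-functions at $t=-1$ satisfy a Pfaffian formula. They are the exponential
twists of the Ochanine elliptic laws.
\end{abstract}

\maketitle

\section{Introduction}

Let $\x_n=(x_1,\dots,x_n)$ and $t$ be indeterminates, and let $\lambda$ be a
partition of length $r\le n$. The Hall--Littlewood polynomial
$P_\lambda(\x_n;t)$ is a sum over the cosets of the stabilizer $S_n^\lambda$ of
$\lambda$ in $S_n$. A classical formula \cite[III, (2.15)]{Mac} exhibits a scalar
multiple of it as a coefficient of a product of one-row series and a simple
kernel. Pragacz \cite{Pra15} interpreted $P_\lambda(\x_n;t)$ as a Gysin image
from a partial flag bundle, and Nakagawa and Naruse \cite{NN18} carried this
construction over to complex cobordism. In \cite{NN23} they introduced
deformation parameters $\bb=(b_1,b_2,\dots)$, working with full flag bundles.
The two kinds of bundle lead to two families of functions (see
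\S\ref{ss:fgl} for the notation).

\begin{defn}[Definition \ref{def:P}, cf.\ \cite{NN18,NN23}]
Put $\psi(u,v):=\dfrac{u-_\LL[t](v)}{u-_\LL v}$ and
\begin{align*}
P^\LL_\lambda(\x_n;t|\bb)&:=\sum_{\ol w\in S_n/S_n^\lambda}
 w\cdot\Bigl[[\x|\bb]_\LL^\lambda\prod_{\lambda_i>\lambda_j}\psi(x_i,x_j)\Bigr],\\
HP^\LL_\lambda(\x_n;t|\bb)&:=\sum_{\ol w\in S_n/(S_1)^r\times S_{n-r}}
 w\cdot\Bigl[[\x|\bb]_\LL^\lambda\prod_{i=1}^r\prod_{j=i+1}^n\psi(x_i,x_j)\Bigr].
\end{align*}
\end{defn}

The first family generalizes Macdonald's polynomials, and it is a basis for
every value of $t$. The two families agree for strict partitions. For the
additive formal group law they differ by the factor
\[
v_{\lambda>0}(t):=\prod_{k\ge1}\ \prod_{i=1}^{m_k(\lambda)}\frac{1-t^i}{1-t},
\]
where $m_k(\lambda)$ is the multiplicity of $k$ in $\lambda$. For a general law
they are not proportional \cite[Remark 3.4]{NN23}, so a formula for
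$HP^\LL_\lambda$ does not give one for $P^\LL_\lambda$.

The main theorem of \cite{NN23} (Theorem 4.3; we use the numbering of the arXiv
version) is a generating function for $HP^\LL_\lambda$. Naruse
\cite[Theorem 9]{Nar} treats more general kernels on full flags, under a
hypothesis which here amounts to $b_1=0$. He points out that the functions of
\cite{NN18} are different when $\lambda$ is not strict. The recent
$K$-theoretic formulas of Iwao \cite{Iwao} and Brahma--Ikeda--Iwao--Yang
\cite{BIIY} concern $t=-1$, strict partitions and, in our notation, $b_1=0$.
Push-forward formulas for partial flag bundles are given in \cite{DP,NN21}, but
they are expressed by Segre series and not by the Hall--Littlewood one-row
series.

It turns out that \cite[Theorem 4.3]{NN23} is false as stated. For $n=1$,
$\lambda=(1)$, $t=-1$ and the law $u+v+\beta uv$, it gives
$x_1+b_1+\frac12\beta x_1b_1$ instead of $x_1+b_1+\beta x_1b_1$. The error is in
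the last simplification of the proof. Lemma 4.2 of \cite{NN23}, the additive
case, and the formula for the $Q$-functions are not affected.

In this paper we correct that theorem and extend it to $P^\LL_\lambda$ for all
partitions. Let $\ell$ be the logarithm of the universal formal group law, and
define power series
\begin{equation}\label{eq:theta}
\vartheta(u,v):=\frac{\ell(u)-t\,\ell(v)}{\ell(u)-\ell(v)}\,\psi(u,v)^{-1},
\qquad \eps(v):=\frac{[t](\ol v)}{t\,\ol v}.
\end{equation}
Our kernel is $\KK_r:=K_1K_2\cdots K_r$, where
\begin{equation}\label{eq:K}
\begin{aligned}
K_i&:=\frac{u_i}{\PP(u_i)\,[1-t](u_i)}
 \Biggl(\,\prod_{j=1}^n\psi(u_i,x_j)\prod_{j=1}^{i-1}\psi(u_i,u_j)^{-1}-c_i\Biggr),\\
c_i&:=t^{\,n-i+1}\prod_{j=1}^n\eps(x_j)\prod_{j=1}^{i-1}\eps(u_j)^{-1}.
\end{aligned}
\end{equation}
It does not involve the parts of $\lambda$ or the parameters $\bb$, and its
coefficients are polynomials in $t$. Our main result is the following.

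\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For every partition $\lambda$ of length $r\le n$,
\[
v_{\lambda>0}(t)\,P^\LL_\lambda(\x_n;t|\bb)=[\uu^{-\lambda}]
\Biggl(\KK_r\prod_{\substack{1\le i<j\le r\\ \lambda_i=\lambda_j}}\vartheta(u_i,u_j)
\prod_{i=1}^r\prod_{j=1}^{\lambda_i}\frac{u_i+_\LL b_j}{u_i}\Biggr).
\]
Without the factors $\vartheta(u_i,u_j)$, the same coefficient equals
$HP^\LL_\lambda(\x_n;t|\bb)$.
\end{theorem}

One would like to remove the factor $v_{\lambda>0}(t)$, since it can vanish at
roots of unity. This is impossible for formulas of this kind.

\begin{theorem}[Theorem \ref{thm:optimal}]
The series $v_{\lambda>0}(t)P^\LL_\lambda$ form a formal basis of the closed
algebra generated by the one-row functions over $(\LL\otimes\Q)[t][[\bb]]$. In
particular, $d(t)P^\LL_\lambda$ belongs to this algebra if and only if
$v_{\lambda>0}(t)$ divides $d(t)$.
\end{theorem}

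If one gives up the one-row series, the factor can be removed. Theorem
\ref{thm:free} is a generating function for $P^\LL_\lambda$ itself, valid for
any formal group law over any commutative ring, with any power series
$\tau$ without constant term in place of $[t]$. It thus covers every value of
$t$ and every characteristic.

We also obtain sharp forms of the two applications given in \cite{NN23}. At a
primitive $e$th root of unity, the $P^\LL_\lambda$ with all multiplicities less
than $e$ form a formal basis of the ring of series with the $e$-cancellation
property (Theorem \ref{thm:cancel}). At $t=-1$, the Pfaffian formula extends
from $K$-theory to a three-parameter family of elliptic formal group laws, and
to no other law (Theorem \ref{thm:pf}).

Our proof of Theorem \ref{thm:intro} follows \cite{NN23} in iterating Quillen's
formula with a correction term at each step, and the induction is arranged as
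in \cite{Mac,Nar}. The passage from partial to full flags by inserting a
suitable class goes back to Damon \cite{Dam}. Theorem \ref{thm:free} is obtained
by the method of Darondeau--Pragacz \cite{DP}.

\subsection{Organization of the paper}
Section \ref{s:notation} fixes the notation and recalls Quillen's formula.
Section \ref{s:functions} introduces the functions, reduces them to full flags,
and shows that they form a basis. Section \ref{s:gf} contains the generating
functions, the comparison with \cite{NN23}, and the optimality theorem. The
applications are in Section \ref{s:app}.

\section{Notation, conventions, and preliminary results}\label{s:notation}

\subsection{The universal formal group law}\label{ss:fgl}
Let $u+_\LL v=u+v+\sum_{i,j\ge1}a_{i,j}u^iv^j$ be the universal formal group law
over the Lazard ring $\LL$. We write $\ol v$ for the formal inverse of $v$, and
$u-_\LL v:=u+_\LL\ol v$. There is a unique power series $\PP(u,v)$ with
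\[
u-v=\PP(u,v)\,(u-_\LL v).
\]
Its constant term is $1$, and $\PP(u,u)=\PP(u):=1+\sum_{i\ge1}a_{i,1}u^i$
\cite[Lemma 1]{Nar}. For $\lambda\in\Z_{\ge0}^r$ we put
\[
[u|\bb]^k_\LL:=\prod_{j=1}^k(u+_\LL b_j),\qquad
[\uu|\bb]^\lambda_\LL:=\prod_{i=1}^r[u_i|\bb]_\LL^{\lambda_i}.
\]
We use the same notation, with subscript $F$, for any other formal group law
$F$.

Our coefficient ring is $R:=(\LL\otimes\Q)[t]$ unless stated otherwise. The
$t$-series is $[t](u):=\ell^{-1}(t\,\ell(u))$, so that
$u-_\LL[t](u)=[1-t](u)$. Put
\[
h(z):=\log\bigl(\ell^{-1}(z)/z\bigr),\qquad z=\ell(u),\qquad y=\ell(v).
\]
Then $u-_\LL[t](v)=(z-ty)\exp h(z-ty)$, and therefore
\begin{equation}\label{eq:h}
\vartheta(u,v)=\exp\bigl(h(z-y)-h(z-ty)\bigr),\qquad
\eps(v)=\exp\bigl(h(-ty)-h(-y)\bigr).
\end{equation}
Thus $\vartheta$ and $\eps$ are invertible power series over $R$. They equal $1$
at $t=1$, and also for the additive law. Moreover $[1-t](u)$ is $(1-t)u$ times a
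power series with constant term $1$.

\subsection{Expansions and the Gysin formula for a projective bundle}
For a commutative ring $S$, let $S[[\x_n,\bb]]$ be the completion of the
polynomial ring with respect to degree. The differences $x_i-x_j$ are not zero
divisors in it, and we allow them as denominators. Generating functions are
expanded in
\[
R((u_r))\cdots((u_2))((u_1))[[\x_n,\bb]].
\]
Hence $\psi(u_i,x_j)$ is a power series in $x_j$, and $\psi(u_i,u_j)^{-1}$ is a
power series in $u_j$ for $j<i$. We write $[\uu^{-\lambda}]$ for the coefficient
of $u_1^{-\lambda_1}\cdots u_r^{-\lambda_r}$, and $[\uu^0]$ for the constant term
in $u_1,\dots,u_r$. The expression in parentheses in \eqref{eq:K} vanishes at
$t=1$. It is therefore divisible by $1-t$, and $K_i$ belongs to the above ring.

The following is Quillen's formula \cite{Qui} in algebraic form; see also
\cite[Lemma 4]{Nar}.

\begin{lem}\label{lem:quillen}
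Let $F$ be a formal group law over a commutative ring $S$, let
$\emptyset\ne J\subset\{1,\dots,n\}$, and let $g(u)\in S[[u,\x_n,\bb]]$.
Expanding in $S((u))[[\x_n,\bb]]$, we have
\[
[u^{-1}]\ \frac{g(u)}{\PP(u)\prod_{j\in J}(u-_Fx_j)}
=\sum_{k\in J}\frac{g(x_k)}{\prod_{j\in J\setminus\{k\}}(x_k-_Fx_j)}.
\]
\end{lem}

\begin{proof}
Put $\tilde g(u):=g(u)\PP(u)^{-1}\prod_{j\in J}\PP(u,x_j)$. The left-hand side is
the coefficient of $u^{-1}$ in $\tilde g(u)/\prod_{j\in J}(u-x_j)$. Decompose
$1/\prod_{j\in J}(u-x_j)$ into partial fractions, and use
$[u^{-1}]\,\tilde g(u)/(u-x_k)=\tilde g(x_k)$ and $\PP(x_k,x_k)=\PP(x_k)$.
\end{proof}

\section{Universal factorial Hall--Littlewood functions of arbitrary flag type}
\label{s:functions}

\subsection{Definition and reduction to full flags}
Let $\m=(m_1,\dots,m_d)$ be a composition of $r\le n$. It divides
$\{1,\dots,r\}$ into consecutive blocks. We write $i\sim j$ if $i$ and $j$ lie in
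the same block, and $\nu(i)$ for the last element of the block of $i$. Let
$S_{\m}=S_{m_1}\times\dots\times S_{m_d}$. For an $S_{\m}$-invariant series
$f\in R[[u_1,\dots,u_r,\bb]]$, put
\begin{equation}\label{eq:H}
H_{\m}(f):=\sum_{\ol w\in S_n/S_{\m}\times S_{n-r}}
w\cdot\Bigl[f(x_1,\dots,x_r)\prod_{i=1}^r\prod_{j=\nu(i)+1}^n\psi(x_i,x_j)\Bigr].
\end{equation}
We abbreviate $H_{(1^r)}$ to $H_r$. If the $x_i$ are the Chern roots of a vector
bundle, then \eqref{eq:H} is the Gysin image of
$f\prod_i\prod_{j>\nu(i)}(x_i-_\LL[t](x_j))$ from the flag bundle of type $\m$
\cite{NN18}. We shall only use the algebraic definition.

\begin{defn}\label{def:P}
For a partition $\lambda$ of length $r\le n$, let $\m(\lambda)$ be the
composition of $r$ whose blocks are the maximal runs of equal parts. We define
\[
P^\LL_\lambda=P^\LL_\lambda(\x_n;t|\bb):=H_{\m(\lambda)}\bigl([\uu|\bb]^\lambda_\LL\bigr).
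\]
For any $\lambda\in\Z_{\ge0}^r$ we define
$HP^\LL_\lambda=HP^\LL_\lambda(\x_n;t|\bb):=H_r\bigl([\uu|\bb]^\lambda_\LL\bigr)$.
\end{defn}

For $\bb=\bm0$, the first of these is the universal Hall--Littlewood function
of \cite{NN18}. For the additive law it is the polynomial
$P_\lambda(\x_n;t|\bb)$ of \cite{NN23}.

\begin{ex}
For $n=2$ we have $P^\LL_{(1,1)}=(x_1+_\LL b_1)(x_2+_\LL b_1)$ and
\[
HP^\LL_{(1,1)}=\bigl(\psi(x_1,x_2)+\psi(x_2,x_1)\bigr)P^\LL_{(1,1)}.
\]
At $x_2=0$ the first factor equals $1+t\,\eps(x_1)$, which is not constant.
\end{ex}

The series $\vartheta$ restores proportionality. Put
\[
\vartheta_{\m}:=\prod_{i<j,\ i\sim j}\vartheta(u_i,u_j),\qquad
v_{\m}(t):=\prod_{k=1}^d\prod_{i=1}^{m_k}\frac{1-t^i}{1-t}.
\]

\begin{lem}\label{lem:blocks}
If $f$ is $S_{\m}$-invariant, then $H_r(f\vartheta_{\m})=v_{\m}(t)H_{\m}(f)$.
\end{lem}

\begin{proof}
By \eqref{eq:theta}, the summand of $H_r(f\vartheta_{\m})$ for $w=1$ is the
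corresponding summand of $H_{\m}(f)$, which is $S_{\m}$-invariant, multiplied by
\[
\prod_{i<j,\ i\sim j}\frac{\ell(x_i)-t\,\ell(x_j)}{\ell(x_i)-\ell(x_j)}.
\]
The sum of this product over $S_{\m}$ is $v_{\m}(t)$, by
\cite[III, (1.4)]{Mac} applied to the variables $\ell(x_i)$ in each block.
\end{proof}

\subsection{The basis property}
Let $\Lambda:=R[[\x_n,\bb]]^{S_n}$. Give each $x_i$ weight $1$ and each $b_j$
weight $2$, and let $\ini(g)$ be the component of lowest weight of $g\neq0$. A
family $(g_\lambda)$ is a \emph{formal basis} of a closed $R[[\bb]]$-submodule
$M\subset\Lambda$ if each element of $M$ has a unique expansion
$\sum_\lambda a_\lambda g_\lambda$ with $a_\lambda\in R[[\bb]]$. Subtracting
initial forms one weight at a time gives the following criterion.
\begin{itemize}
\item[($*$)] Suppose that $g_\lambda\in M$, that $\ini(g_\lambda)$ has weight
$|\lambda|$, and that the $\ini(g_\lambda)$ are linearly independent over
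$R[\bb]$ and span all initial forms of elements of $M$. Then $(g_\lambda)$ is a
formal basis of $M$.
\end{itemize}

\begin{prop}\label{prop:basis}
We have $P^\LL_\lambda\in\Lambda$ and $\ini(P^\LL_\lambda)=P_\lambda(\x_n;t)$.
The $P^\LL_\lambda$, for $\lambda$ of length at most $n$, form a formal basis of
$\Lambda$. This remains true after any specialization of $R$.
\end{prop}

\begin{proof}
The product of $P^\LL_\lambda$ and $\prod_{i<j}(x_i-x_j)$ is an alternating power
series, so $P^\LL_\lambda$ is a symmetric power series. The initial forms of
$x_i-_\LL[t](x_j)$, $\PP(x_i,x_j)$ and $x_i+_\LL b_j$ are $x_i-tx_j$, $1$ and
$x_i$. Hence $\ini(P^\LL_\lambda)=P_\lambda(\x_n;t)$ by \cite[III, (2.2)]{Mac}.
These polynomials are unitriangular over $\Z[t]$ with respect to the monomial
symmetric polynomials \cite[III, (2.6)]{Mac}, so ($*$) applies.
\end{proof}

\section{Generating functions}\label{s:gf}

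\subsection{Generating function for $P^\LL_\lambda$ and $HP^\LL_\lambda$}
We begin with one row. For a nonempty $J\subset\{1,\dots,n\}$, put
$c_J:=\prod_{j\in J}t\,\eps(x_j)$ and
\[
K_J(u):=\frac{u}{\PP(u)[1-t](u)}\Bigl(\prod_{j\in J}\psi(u,x_j)-c_J\Bigr)
=\frac{u\,g(u)}{\PP(u)\prod_{j\in J}(u-_\LL x_j)},
\]
where
\begin{equation}\label{eq:g}
g(u):=\frac{\prod_{j\in J}\bigl(u-_\LL[t](x_j)\bigr)-c_J\prod_{j\in J}(u-_\LL x_j)}
{[1-t](u)}.
\end{equation}
The numerator of \eqref{eq:g} vanishes at $u=0$, because
$[t](\ol x_j)=t\,\eps(x_j)\ol x_j$. It also vanishes at $t=1$. Hence $g$ is a power
series over $R$. For $k\in J$ the second term of the numerator vanishes at
$u=x_k$, so
\[
g(x_k)=\prod_{j\in J\setminus\{k\}}\bigl(x_k-_\LL[t](x_j)\bigr).
\]
Lemma \ref{lem:quillen} now gives
\begin{equation}\label{eq:onerow}
[u^0]\bigl(W(u)K_J(u)\bigr)=\sum_{k\in J}W(x_k)\prod_{j\in J\setminus\{k\}}\psi(x_k,x_j)
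\end{equation}
for every $W\in S[[u,\x_n,\bb]]$, where $S$ is any $R$-algebra. The correction
term $c_i$ in \eqref{eq:K} is chosen so that this computation can be repeated.

\begin{lem}\label{lem:kernel}
For $r\le n$ and every $f\in R[[u_1,\dots,u_r,\bb]]$, we have
$H_r(f)=[\uu^0](f\,\KK_r)$.
\end{lem}

\begin{proof}
We show by induction on $s$ that the constant term of $f\,\KK_r$ in
$u_1,\dots,u_s$ is
\begin{equation}\label{eq:induction}
\sum_{k_1,\dots,k_s}\ \Bigl(\prod_{i=1}^s\ \prod_{j\notin\{k_1,\dots,k_i\}}
\psi(x_{k_i},x_j)\Bigr)\cdot
\bigl(fK_{s+1}\cdots K_r\bigr)\Big|_{u_1=x_{k_1},\dots,u_s=x_{k_s}},
\end{equation}
where the sum is over distinct $k_1,\dots,k_s\in\{1,\dots,n\}$. The substitution
is defined because $K_i$ is a power series in $u_1,\dots,u_{i-1}$. For $s=0$
there is nothing to prove, and for $s=r$ the sum is $H_r(f)$.

Assume \eqref{eq:induction} for $s=i-1$. Fix one of its terms, and let $J$ be the
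complement of $\{k_1,\dots,k_{i-1}\}$, so that $|J|=n-i+1$. Under the
substitution, $\psi(u_i,u_j)^{-1}$ cancels $\psi(u_i,x_{k_j})$, and
$\eps(u_j)^{-1}$ cancels $\eps(x_{k_j})$, for each $j<i$. Thus $K_i$ becomes
$K_J(u_i)$. The remaining factor $fK_{i+1}\cdots K_r$ becomes an element of
$S[[u_i,\x_n,\bb]]$ with $S=R((u_r))\cdots((u_{i+1}))$. Applying
\eqref{eq:onerow} gives \eqref{eq:induction} for $s=i$.
\end{proof}

\begin{theorem}[Generating function]\label{thm:main}
Let $\m$ be a composition of $r\le n$. For every $S_{\m}$-invariant series
$f\in R[[u_1,\dots,u_r,\bb]]$,
\begin{equation}\label{eq:main}
v_{\m}(t)\,H_{\m}(f)=[\uu^0]\bigl(f\,\vartheta_{\m}\,\KK_r\bigr).
\end{equation}
In particular, put
$B_\lambda:=\prod_{i=1}^r\prod_{j=1}^{\lambda_i}(u_i+_\LL b_j)/u_i$. Then
\begin{align*}
v_{\lambda>0}(t)\,P^\LL_\lambda
&=[\uu^{-\lambda}]\bigl(\KK_r\,\vartheta_{\m(\lambda)}\,B_\lambda\bigr)
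&&\text{for every partition $\lambda$ of length $r$,}\\
HP^\LL_\lambda&=[\uu^{-\lambda}]\bigl(\KK_r\,B_\lambda\bigr)
&&\text{for every $\lambda\in\Z_{\ge0}^r$.}
\end{align*}
\end{theorem}

\begin{proof}
Combine Lemmas \ref{lem:blocks} and \ref{lem:kernel}. Then take
$f=[\uu|\bb]^\lambda_\LL=\uu^\lambda B_\lambda$, with $\m=\m(\lambda)$ or
$\m=(1^r)$.
\end{proof}

Taking $f=\prod_i[1-t](u_i)\,[u_i|\bb]_\LL^{\lambda_i-1}$ in \eqref{eq:main} gives
the corresponding formula for $Q$-functions of any flag type.

\begin{ex}\label{ex:K}
For the law $u\oplus v=u+v+\beta uv$ and $t=-1$, we have
$\PP(u)=\eps(u)=1+\beta u$, and
\[
K_i=\frac1{(1+\beta u_i)(2+\beta u_i)}
\Biggl(\prod_{j=1}^n\frac{u_i\oplus x_j}{u_i\ominus x_j}
\prod_{j<i}\frac{u_i\ominus u_j}{u_i\oplus u_j}
+(-1)^{n-i}\frac{\prod_{j=1}^n(1+\beta x_j)}{\prod_{j<i}(1+\beta u_j)}\Biggr).
\]
For $n=1$ this reduces to
\[
K_1=\frac{(1+\beta x_1)(2+\beta x_1)}{(1+\beta u_1)(2+\beta u_1)}\cdot
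\frac{u_1}{u_1-x_1},
\]
and indeed $[u_1^0](f(u_1)K_1)=f(x_1)$.
\end{ex}

\subsection{Comparison with the formula of Nakagawa and Naruse}
If $1-t$ is inverted, the formula for $HP^\LL_\lambda$ can be put in the shape
used in \cite{NN23}.

\begin{cor}\label{cor:NN}
For a sequence $\lambda$ of $r\le n$ positive integers, $HP^\LL_\lambda$ is the
coefficient of $\uu^{-\lambda}$ in
\begin{equation}\label{eq:NN}
\prod_{i=1}^r\frac{u_i}{\PP(u_i)[1-t](u_i)}
\Biggl(\prod_{j=1}^n\psi(u_i,x_j)\prod_{j=1}^{i-1}\psi(u_i,u_j)^{-1}
\prod_{j=1}^{\lambda_i}\frac{u_i+_\LL b_j}{u_i}
-c_i\prod_{j=1}^{\lambda_i}\frac{b_j}{u_i}\Biggr).
\end{equation}
\end{cor}

\begin{proof}
Let $\varphi(u)=[u|\bb]_\LL^{\lambda_i}$. In $K_J$ and in \eqref{eq:g}, multiply
the first term by $\varphi(u)$ and the second by
$\varphi(0)=b_1\cdots b_{\lambda_i}$. The numerator of $g$ still vanishes at
$u=0$, so $g$ is a power series over $R[(1-t)^{-1}]$. Hence \eqref{eq:onerow}
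holds with an additional factor $\varphi(x_k)$ on the right. Now repeat the
induction of Lemma \ref{lem:kernel}.
\end{proof}

Theorem 4.3 of \cite{NN23} asserts the same statement with $t^{n-i+1}$ in place
of $c_i$. It is deduced from \cite[Lemma 4.2]{NN23} by setting $u_i=0$ in
\[
\prod_{j=1}^n\frac{[t](u_i-_\LL x_j)}{u_i-_\LL x_j}
\prod_{j=1}^{i-1}\frac{u_i-_\LL u_j}{[t](u_i-_\LL u_j)}.
\]
The value of this series at $u_i=0$ is $c_i$, not $t^{n-i+1}$. The difference
does not matter if $b_1=0$. In general it is measured as follows.

\begin{prop}
For $\lambda=(k)$, the coefficient in \cite[Theorem 4.3]{NN23} equals
\begin{equation}\label{eq:error}
HP^\LL_{(k)}+\frac{t^n}{1-t}\Bigl(\prod_{j=1}^n\eps(x_j)-1\Bigr)b_1\cdots b_k.
\end{equation}
Consequently, for a formal group law over a field of characteristic zero and an
element $t\ne1$ of that field, the formula of \cite[Theorem 4.3]{NN23} holds for
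all $n$ and $\lambda$ if and only if $[t](u)=tu$.
\end{prop}

\begin{proof}
Replacing $c_1$ by $t^n$ adds to \eqref{eq:NN} the series
\[
\frac{u_1}{\PP(u_1)[1-t](u_1)}\,(c_1-t^n)\,b_1\cdots b_k\,u_1^{-k}.
\]
Its first factor is a power series with constant term $1/(1-t)$, and
\eqref{eq:error} follows. If the formula holds for $n=k=1$, then
$t(\eps-1)=0$, which means $[t](u)=tu$. Conversely, if $t=0$ or $\eps=1$, then
$c_i=t^{n-i+1}$ for all $i\le r$.
\end{proof}

In the situation of Example \ref{ex:K} with $n=k=1$, the extra term in
\eqref{eq:error} is $-\frac12\beta x_1b_1$. For indeterminate $t$, it follows from
\eqref{eq:h} that $\eps=1$ only for the additive law.

\subsection{Optimality of the factor $v_{\lambda>0}(t)$}
Let $\A\subset\Lambda$ be the closed $R[[\bb]]$-subalgebra generated by the
one-row functions $P^\LL_{(k)}$, $k\ge1$. Put
\[
\pi_k:=\frac{1-t^k}{1-t}\sum_{j=1}^n\ell(x_j)^k\qquad(k\ge1).
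\]

\begin{theorem}\label{thm:optimal}
\begin{enumerate}
\item The algebra $\A$ is also the closed $R[[\bb]]$-subalgebra generated by the
$\pi_k$. It contains all coefficients of $\prod_j\psi(u,x_j)$ and of $\KK_r$.
\item The series $v_{\lambda>0}(t)P^\LL_\lambda$, for $\lambda$ of length at most
$n$, form a formal basis of $\A$. In particular, for $d\in R$ we have
$dP^\LL_\lambda\in\A$ if and only if $v_{\lambda>0}(t)$ divides $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\A'$ be the closed subalgebra generated by the $\pi_k$. With $z=\ell(u)$,
Taylor's formula and \eqref{eq:h} give
\begin{align*}
\prod_{j=1}^n\psi(u,x_j)&=\exp\Bigl((1-t)\sum_{k\ge1}
 \Bigl(\frac1{kz^k}-\frac{(-1)^k}{k!}h^{(k)}(z)\Bigr)\pi_k\Bigr),\\
\prod_{j=1}^n\eps(x_j)&=\exp\Bigl(-(1-t)\sum_{k\ge1}
 \frac{(-1)^k}{k!}h^{(k)}(0)\,\pi_k\Bigr).
\end{align*}
Both have the form $1+(1-t)G$, where $G$ is a power series in the $\pi_k$ with
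coefficients in $R((u))$. The other factors inside the parentheses in
\eqref{eq:K} do not involve $\x_n$ and are congruent to $1$ modulo $1-t$. Hence
$\KK_r$ is a power series in the $\pi_k$ with coefficients in
$R((u_r))\cdots((u_1))$. By Theorem \ref{thm:main},
$v_{\lambda>0}(t)P^\LL_\lambda\in\A'$ for all $\lambda$. In particular
$\A\subset\A'$.

The $\pi_k$ are homogeneous in the coordinates $\ell(x_j)=x_j+\cdots$. Therefore
the initial forms of elements of $\A'$ lie in the algebra $A^0$ generated over
$R[\bb]$ by the polynomials $\pi^0_k:=\frac{1-t^k}{1-t}\sum_jx_j^k$. By
\cite[III, (2.10)]{Mac},
\[
1+(1-t)\sum_{k\ge1}P_{(k)}(\x_n;t)u^k
=\exp\Bigl((1-t)\sum_{k\ge1}\frac{\pi_k^0u^k}{k}\Bigr).
\]
Taking logarithms shows that each $\pi^0_k$ is a polynomial over $\Q[t]$ in the
$P_{(j)}(\x_n;t)=\ini(P^\LL_{(j)})$. Thus every nonzero homogeneous element of
$A^0$ is the initial form of an element of $\A$. Since $\A$ is closed, we get
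$\A=\A'$. This proves (1).

For (2), by ($*$) it remains to show that every monomial $p$ in the
$P_{(j)}(\x_n;t)$ is a $\Q[t]$-linear combination of the
$v_{\lambda>0}(t)P_\lambda(\x_n;t)$. Recall from \cite[III, \S2]{Mac} that
$Q_\lambda=(1-t)^rv_{\lambda>0}(t)P_\lambda$ for $\lambda$ of length $r$. Recall
also that the $Q_\lambda$ are unitriangular over $\Z[t]$ with respect to the
monomials in the $q_j=(1-t)P_{(j)}$. Hence the coefficient of $P_\lambda$ in $p$,
which lies in $\Z[t]$, becomes divisible by $v_{\lambda>0}(t)$ after
multiplication by a power of $1-t$. As $v_{\lambda>0}(1)\ne0$, it is itself
divisible by $v_{\lambda>0}(t)$ in $\Q[t]$. The last assertion follows from the
uniqueness of expansions in Proposition \ref{prop:basis}.
\end{proof}

Any generating function assembled by sums and products from the one-row
functions, the series $\prod_j\psi(u,x_j)$, the $K_i$, and series over $R$ not
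involving $\x_n$ has its coefficients in $\A$. So none of them can improve the
factor in Theorem \ref{thm:main}.

\subsection{A generating function without division}
In this subsection $F$ is any formal group law over any commutative ring $S$,
and $\tau(u)\in uS[[u]]$ is any power series. We define $H_{\m}(f)$ by
\eqref{eq:H} with $\psi(u,v)=(u-_F\tau(v))/(u-_Fv)$. For example, one can take
$S=R$ and $\tau=[t]$, or $S=\LL$ and $\tau=[k]$ for an integer $k$.

For $s\le n$, expand
\[
\frac{\prod_{j=1}^n\bigl(z-_F\tau(x_j)\bigr)}{\prod_{j=1}^s\bigl(z-_F\tau(u_j)\bigr)}
\in S((z))[[\x_n,u_1,\dots,u_s]],
\]
and let $D_s(z)\in S[[z,\x_n,u_1,\dots,u_s]]$ be the sum of the terms with
nonnegative powers of $z$. Put
\[
\mathcal D_{\m}:=\prod_{i=1}^r
\frac{u_i^{\nu(i)-i+1}\,D_{\nu(i)}(u_i)}{\PP(u_i)\prod_{j=1}^n(u_i-_Fx_j)}
\prod_{1\le i<j\le r}(u_j-_Fu_i)\prod_{i<j,\ i\sim j}\PP(u_i,u_j)^{-1}.
\]

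\begin{theorem}[Generating function over an arbitrary ring]\label{thm:free}
For every $S_{\m}$-invariant $f\in S[[u_1,\dots,u_r,\bb]]$, we have
$H_{\m}(f)=[\uu^0](f\,\mathcal D_{\m})$. In particular, for every partition
$\lambda$ of length $r\le n$,
\[
P^\LL_\lambda=[\uu^{-\lambda}]\bigl(\mathcal D_{\m(\lambda)}\,B_\lambda\bigr).
\]
\end{theorem}

\begin{proof}
Apart from the denominators $\prod_j(u_i-_Fx_j)$, all factors of
$f\,\mathcal D_{\m}$ are power series. We can therefore apply Lemma
\ref{lem:quillen} in each variable. The result is a sum over all substitutions
$u_i=x_{k_i}$. The factor $\prod_{i<j}(u_j-_Fu_i)$ kills the terms with a repeated
index, so we may write $k_i=w(i)$ with $\ol w\in S_n/(S_1)^r\times S_{n-r}$.

The substitution commutes with the truncation that defines $D_s$. It turns the
quotient being truncated into the power series
$\prod_{j>s}(z-_F\tau(x_{w(j)}))$, which is therefore the value of $D_s(z)$. The
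factor $\prod_{j<i}(u_i-_Fu_j)$ cancels the denominators
$x_{w(i)}-_Fx_{w(j)}$ with $j<i$. We obtain
\[
[\uu^0](f\,\mathcal D_{\m})=\sum_{\ol w}w\cdot\Biggl[f(x_1,\dots,x_r)
\prod_{i=1}^r\prod_{j>\nu(i)}\psi(x_i,x_j)\cdot
\frac{\prod_{i=1}^rx_i^{\nu(i)-i}}{\prod_{i<j,\ i\sim j}(x_i-x_j)}\Biggr].
\]
The sum of the last fraction over $S_{\m}$ is $1$ by the Vandermonde
determinant, and the rest of the summand is $S_{\m}$-invariant. This gives
$H_{\m}(f)$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{The $e$-cancellation property}
Let $2\le e\le n$, and specialize $t$ to a primitive $e$th root of unity $\zeta$.
The coefficient ring is now $\LL\otimes\Q(\zeta)$. Following
\cite[\S5.1]{NN23}, a symmetric series $g$ has the \emph{$e$-cancellation
property} if
\[
g\bigl(a,[\zeta](a),\dots,[\zeta^{e-1}](a),x_{e+1},\dots,x_n\bigr)
\]
is independent of $a$. Call $\lambda$ \emph{$e$-regular} if $m_k(\lambda)<e$ for
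all $k\ge1$, or equivalently if $v_{\lambda>0}(\zeta)\ne0$.

For $e=2$, the next theorem goes back to Pragacz \cite[\S2]{Pra91} in the additive
case; see \cite{NN16} for the universal case. The second half of the proof is a
leading-term argument familiar from the study of wheel conditions, for which see
\cite{FJMMT}.

\begin{theorem}\label{thm:cancel}
The $P^\LL_\lambda(\x_n;\zeta|\bb)$, for $e$-regular $\lambda$ of length at most
$n$, form a formal basis of the ring of symmetric series with the
$e$-cancellation property. In particular, $P^\LL_\lambda(\x_n;\zeta|\bb)$ has this
property if and only if $\lambda$ is $e$-regular.
\end{theorem}

\begin{proof}
At $t=\zeta$ we have $\pi_k=0$ if $e\mid k$, and
$\sum_{j=0}^{e-1}\zeta^{jk}\ell(a)^k=0$ otherwise. So every $\pi_k$ has the
property. By Theorem \ref{thm:optimal}, so does $P^\LL_\lambda$ for $e$-regular
$\lambda$.

The initial form of a series with the property has the additive version of the
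property, in which $[\zeta^j](a)$ is replaced by $\zeta^ja$. We claim that if a
nonzero symmetric polynomial $p$ has the additive property, then its
lexicographically leading monomial $\x^\mu$ has $e$-regular exponent. Suppose
instead that $\mu_{s+1}=\dots=\mu_{s+e}=c>0$. The coefficient $p'$ of
$x_1^{\mu_1}\cdots x_s^{\mu_s}$ in $p$ is symmetric in $x_{s+1},\dots,x_n$, and it
has degree at most $c$ in each of these variables. Substitute
$x_{s+j}=\zeta^{j-1}a$ for $1\le j\le e$. Then the coefficient of
$a^{ec}\prod_{j>s+e}x_j^{\mu_j}$ in $p'$ is a root of unity times the leading
coefficient of $p$. This contradicts independence of $a$, and proves the claim.

Now $P_\mu(\x_n;\zeta)$ has leading term $\x^\mu$, and it has the additive
property when $\mu$ is $e$-regular. By the claim and induction on the leading
monomial, these polynomials span all polynomials with the additive property.
Criterion ($*$) gives the first assertion, and the second follows from
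Proposition \ref{prop:basis}.
\end{proof}

\subsection{Pfaffian formulas}
Let $F$ be a formal group law over a field $\Bbbk$ of characteristic zero, with
exponential $E=\ell^{-1}$, and let $t=-1$. For the multiplicative law, Pfaffian
formulas are given in \cite{HIMN}, \cite[Corollary 11]{Nar} and
\cite[Theorem 5.3]{NN23}. Hudson and Matsumura \cite{HM} give generalizations to
algebraic cobordism. We ask when a single Pfaffian of two-row functions
suffices. Put $\gamma(u):=-u/\ol u$.

\begin{theorem}\label{thm:pf}
The following conditions are equivalent.
\begin{enumerate}
\item There are $c,\delta_1,\delta_2\in\Bbbk$ and an odd series
$\phi(z)=z+\cdots$ such that
\[
E(z)=\exp(cz)\,\phi(z),\qquad (\phi')^2=1+\delta_1\phi^2+\delta_2\phi^4.
\]
\item For all $n$, all even $r\le n$ and all $f_1,\dots,f_r\in\Bbbk[[u,\bb]]$,
\[
H_r\Bigl(\prod_{i=1}^rf_i(u_i)\Bigr)=\Pf\Bigl(H_2\bigl(\gamma(u_1)^{i+1-r}f_i(u_1)\,
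\gamma(u_2)^{j-r}f_j(u_2)\bigr)\Bigr)_{1\le i<j\le r}.
\]
\item For some $n\ge4$ there are series $A_{ij}\in\Bbbk[[u_1,u_2]]$ such that, for
all strict partitions $\lambda$ of length $4$,
\[
P^F_\lambda(\x_n;-1|\bm0)=\Pf\Bigl(H_2\bigl(u_1^{\lambda_i}u_2^{\lambda_j}A_{ij}\bigr)
\Bigr)_{1\le i<j\le4}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\kappa(u,v):=\psi(v,u)^{-1}=(v-_Fu)/(v+_Fu)$ and
$\rho_k:=\prod_{j\ne k}\psi(x_k,x_j)$. Since $\kappa(u,u)=0$, the case $s=r$ of
\eqref{eq:induction} can be written as
\[
H_r(f)=\sum_{k_1,\dots,k_r=1}^nf(x_{k_1},\dots,x_{k_r})\prod_{i}\rho_{k_i}
\prod_{i<j}\kappa(x_{k_i},x_{k_j}).
\]
Expanding a Pfaffian over perfect matchings, we find that
$\Pf\bigl(H_2(f_i(u_1)f_j(u_2)A_{ij})\bigr)$ is the same sum for
$f=\prod_if_i(u_i)$, with the last product replaced by
$\Pf\bigl((A_{ij}\kappa)(x_{k_i},x_{k_j})\bigr)$. We are thus led to the identity
\begin{equation}\label{eq:pfkernel}
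\prod_{1\le i<j\le r}\kappa_{ij}=\Pf\bigl(A_{ij}(u_i,u_j)\,\kappa_{ij}\bigr)_{1\le i<j\le r},
\qquad \kappa_{ij}:=\kappa(u_i,u_j)=\frac{E(z_j-z_i)}{E(z_j+z_i)},
\end{equation}
where $z_i=\ell(u_i)$.

$(1)\Rightarrow(2)$. We have $\gamma(u_i)=\exp(2cz_i)$ and
$\kappa_{ij}=\gamma(u_i)^{-1}\kappa^0_{ij}$, where
$\kappa^0_{ij}:=\phi(z_j-z_i)/\phi(z_j+z_i)$. Euler's addition formula
\[
\phi(w\pm z)=\frac{\phi(w)\phi'(z)\pm\phi'(w)\phi(z)}{1-\delta_2\phi(w)^2\phi(z)^2}
\]
gives $\kappa^0_{ij}=(X_j-X_i)/(X_j+X_i)$ with $X_i=\phi(z_i)/\phi'(z_i)$. By
Schur's identity \cite[III, \S8]{Mac},
$\prod_{i<j}\kappa^0_{ij}=\Pf(\kappa^0_{ij})$. Multiplying by
$\prod_i\gamma(u_i)^{i-r}$, we get \eqref{eq:pfkernel} with
$A_{ij}(u_i,u_j)=\gamma(u_i)^{i+1-r}\gamma(u_j)^{j-r}$. This proves (2).

The implication $(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. The strict partitions of length $4$ form an additive
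semigroup which generates $\Z^4$. Its characters
$\lambda\mapsto\prod_ix_{k_i}^{\lambda_i}$, for $1\le k_1,\dots,k_4\le n$, are
distinct. Hence they are linearly independent over the fraction field of
$\Bbbk[[\x_n]]$. Comparing the terms with $(k_1,\dots,k_4)=(1,2,3,4)$ gives
\eqref{eq:pfkernel} for $r=4$. We regard $A_{ij}$ as a series in $z_i,z_j$.

Among the six functions $\kappa_{kl}$, only $\kappa_{ij}$ has a pole along
$z_i+z_j=0$. Let $(R_{ij})$ be the identity obtained by dividing
\eqref{eq:pfkernel} by $\kappa_{ij}$ and setting $z_j=-z_i$. Only one term of the
Pfaffian survives in it.

At $z_2=-z_1$ we have $\kappa_{1k}\kappa_{2k}=1$ for $k=3,4$. So $(R_{12})$ gives
$A_{12}(z_1,-z_1)A_{34}(z_3,z_4)=1$, and $A_{34}$ is a constant. Put
$\eta(z):=-E(-z)/E(z)$. Then $(R_{34})$ gives
\[
A_{12}(z_1,z_2)A_{34}=\prod_{i=1}^2\eta(z_i+z_3)\,\eta(z_i-z_3).
\]
Set $z_2=0$ and use $\eta(z)\eta(-z)=1$. It follows that
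$\eta(z_1+z_3)\eta(z_1-z_3)$ does not depend on $z_3$. Hence $(\log\eta)''=0$, so
$\eta(z)=\exp(-2cz)$ for some $c$. This means that $\phi(z):=\exp(-cz)E(z)$ is
odd.

Absorbing exponential factors into the $A_{ij}$, we may now assume that $c=0$.
Then $\kappa$ is skew-symmetric. Let $k<l$ be the indices other than $i<j$. At
$z_j=-z_i$, the product of the four factors that join $\{i,j\}$ to $\{k,l\}$ is
$(-1)^{j-i-1}$, which is the sign of the corresponding term of the Pfaffian. So
$(R_{ij})$ gives $A_{ij}(z_i,-z_i)A_{kl}(z_k,z_l)=1$. Thus all the $A_{kl}$ are
constants and $A_{ij}A_{kl}=1$. Setting $z_1=0$ in \eqref{eq:pfkernel}, we obtain
\[
\kappa_{23}\kappa_{24}\kappa_{34}=\kappa_{34}-\kappa_{24}+\kappa_{23}.
\]
Let $Y:=\phi'/\phi$, so that $\kappa_{2j}=1-2z_2Y(z_j)+\cdots$. The coefficient
of $z_2$ gives $(Y(z_3)+Y(z_4))\kappa_{34}=Y(z_3)-Y(z_4)$. With $z=z_3$ and
$w=z_4$, this reads
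\[
\bigl(\phi(w+z)+\phi(w-z)\bigr)Y(w)=\bigl(\phi(w+z)-\phi(w-z)\bigr)Y(z).
\]
Write $Y(z)=z^{-1}+\frac13\delta_1z+\cdots$ and compare the coefficients of
$z^2$. We get
\[
3\phi'\phi''=\phi\phi'''+2\delta_1\phi\phi',\qquad\text{that is,}\qquad
\Bigl(\frac{\phi''-\delta_1\phi}{\phi^3}\Bigr)'=0.
\]
Hence $\phi''=\delta_1\phi+2\delta_2\phi^3$ for some $\delta_2\in\Bbbk$.
Multiplying by $2\phi'$ and integrating gives (1).
\end{proof}

\begin{rem}
Taking $f_i=[u|\bb]_F^{\lambda_i}$ or $f_i=(u+_Fu)[u|\bb]_F^{\lambda_i-1}$ in (2)
gives Pfaffian formulas for the factorial $P$- and $Q$-functions. Their entries
are coefficients of $\KK_2$ times explicit series, by Lemma \ref{lem:kernel}.

The multiplicative law is the case $c=\beta/2$, $\delta_1=\beta^2/4$,
$\delta_2=0$. Here $\gamma(u)=1+\beta u$, and we recover
\cite[Theorem 5.3]{NN23}. The case $c=0$ gives the laws of Ochanine's elliptic
genus \cite{Och}. Then $\gamma=1$, and for strict $\lambda$ of even length the
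formula takes Schur's original form
$P^F_\lambda=\Pf\bigl(P^F_{(\lambda_i,\lambda_j)}\bigr)$.

For Pfaffian formulas with arbitrary polynomials $f_i$ and the additive law,
see Okada \cite{Oka19}. The elliptic Pfaffian identity of \cite{Oka06} is a
different one from \eqref{eq:pfkernel}.
\end{rem}

\end{document}
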